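\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Hid}{\mathsf H}
\newcommand{\Comp}{\mathsf C}
\newcommand{\Ind}{\mathsf I}
\newcommand{\Bin}{\mathrm{Bin}}

\title{\textbf{Recognised Dissent}\\[.4em]
\large A short proof of the $1:4:5$ theorem for expert panels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why should publishing only the number of experts with an interest in each conclusion reward candour more than publishing their names, or publishing nothing? Lukyanov and Salakhov computed the local career return under these three policies for every panel size, and found that attribution, secrecy, and composition disclosure approach the ratio $1:4:5$. We give a short proof of their theorem, including the exact finite-panel formula. Disclosure affects the return only through two numbers, which measure how well the market recognises a correct and an incorrect report made against interest. Under composition disclosure both are obtained, to first order, from the mean reciprocal of one binomial count. The same reduction yields their sparse large-panel limit, and shows that the limiting multiplier always lies strictly between $1$ and $5/4$.
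\end{abstract}

\section{Introduction}

Twelve advisers vote on a new treatment, and eight are in favour. The secretariat then announces that seven of the twelve had an interest in approval, without saying which seven. At least one of the eight must have voted against her interest. If such votes are rare, it is very likely that exactly one did, and an outsider can do no better than give each of the eight one eighth of the credit. How much is this shared credit worth to an expert who wants to be thought able?

\citet{ls2026} answer the question in a panel of $N$ experts, each oriented towards one of two conclusions. Reports are named and the truth is eventually learned. An auditor publishes every expert's orientation ($\Ind$), no orientations ($\Hid$), or the number of each kind ($\Comp$). Suppose that experts follow evidence against their orientation with probability $x$, and let $\Delta(x)$ be the reputational gain from doing so. The central incentive result of that paper, its Theorem~4.1, is
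\[
 \Delta'_{\Comp,N}(0)=\left(\frac54-\frac5{2N}+\frac{N+5}{N2^{N+1}}\right)\Delta'_{\Hid}(0).
\]
The count therefore outperforms secrecy locally once there are ten experts, and the three slopes approach the ratio $1:4:5$.

We prove this theorem in two steps. Call a report against the expert's orientation a \emph{departure}. Let $\phi_+$ be the probability that the market, on average, assigns to an expert's having departed when she has done so and was right. Let $\phi_-$ be the same quantity when she was wrong. First, under every regime,
\[
 \Delta(x)/m=\phi_+-\phi_-+xd\,(3-\phi_+-\phi_-)+O(x^2),
\]
where $m$ and $d$ are constants of the model. This is a calculation about one expert, and the coefficients $1$ and $4$ can be read from it.

Second, under composition disclosure the market reasons as in the opening example. With $R$ favourable reports and $K\le R$ favourable orientations, it gives each favourable reporter the share $(R-K)/R$, up to an error $O(x^2)$. Given the reports, the mean of $R-K$ is affine in $R$. The only expectation left to evaluate is that of $1/R$.

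\subsection{Relation to the literature}

The model and the theorem are due to \citet{ls2026}, who build on \citet{os2006} and \citet{bj2011}. The only earlier proof we know is in their Appendix~A. It conditions on the peers' \emph{orientations} and enumerates the joint likelihood of reports and composition. It then substitutes five expansions of that likelihood into the posterior, tabulates eight posterior differences and derivatives, and averages the result using three binomial identities. We first separate inference about ability from inference about departures, and then condition on the \emph{reports}. The enumeration, its expansions, and the table are then unnecessary. We retain two observations from their proof: likelihoods are affine in ability, and two departures by peers are negligible at first order.

Our first step was suggested by \citet{djt1999}, who express a career incentive as a covariance between talent and a likelihood score; \citet{yildirim2026} uses that representation with several agents. Here both factors are, for a given report, affine in the posterior probability of a departure. We prove the resulting identity directly.

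The tools in the second step are standard. Conditioning on noisy binary messages, so that the hidden inputs become independent, is also used in work on shuffled randomised response; see \citet{shvets2026}, where differences of Poisson counts arise as well. The integral for a reciprocal moment is the device of \citet{cs1972}.

Section~\ref{sec:model} restates the model. Sections~\ref{sec:recognition} and~\ref{sec:composition} contain the entire proof of the main theorem. Section~\ref{sec:consequences} recovers the accompanying results on equilibrium and state information, and Section~\ref{sec:sparse} applies the method to the sparse limit, which is proved in the Appendix.

\section{Environment}\label{sec:model}

\subsection{Experts and disclosure}

The state $\theta$ is uniform on $\{-1,+1\}$. Each of $N\ge1$ experts independently has high ability with probability $p\in(0,1)$, and nobody observes abilities. Signals $s_i\in\{-1,+1\}$ are independent given the state and abilities. A signal equals $\theta$ with probability $h$ for a high type and $\ell$ for a low type, where $1/2<\ell<h<1$. Put
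\[
 Q=ph+(1-p)\ell,\qquad d=2Q-1,\qquad m=p(1-p)(h-\ell)=p(h-Q).
\]
Expert $i$ also has an orientation $b_i$, uniform on $\{-1,+1\}$, and a private cost $v_i\ge0$ of reporting against it, with cdf $F$. Orientations and costs are independent of one another and of all other primitives.

The experts simultaneously file reports $r_i\in\{-1,+1\}$. The market later sees the state, the vector $r$, and the auditor's release. The release is the vector $b$ under attribution $\Ind$, is empty under secrecy $\Hid$, and is $K=\#\{i:b_i=+1\}$ under composition disclosure $\Comp$. We call the market's information the \emph{record}.

\subsection{Fidelity and the reputational return}

An expert's reputation is the posterior probability, given the record, that she has high ability. She values it at $\rho>0$ per unit. A penalty larger than $\rho$ deters reports that match neither signal nor orientation, so she has a choice only when $s_i=-b_i$. In that event she reports her signal if her cost is below a common cutoff, and her orientation otherwise. The probability $x$ that she reports the signal is the \emph{fidelity}.

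Let $\mu$ be the reputation of expert~1. For $x\in(0,1]$, the return $\Delta_{D,N}(x)$ under regime $D$ is the expected change in $\mu$ from reporting $s_1$ instead of $b_1$, given $s_1=-b_1$, when peers use fidelity $x$ and the market expects it. Its value and derivative at $0$ are defined by letting $x\downarrow0$; this is the convention of \emph{regular posteriors}. The return is a bounded rational function of $x$ on $(0,1]$, so it extends analytically to $0$. An expansion $\Delta(x)=ax+O(x^2)$ therefore proves that $\Delta(0)=0$ and $\Delta'(0)=a$. A symmetric equilibrium is a solution of $x=F(\rho\Delta_{D,N}(x))$.

By sign symmetry we condition throughout on $\theta=+1$, so that positive reports are correct and the experts are independent. Write $\Prb_{-+}$ and $\E_{-+}$ for conditioning on $(b_1,r_1)=(-1,+1)$, and similarly for the other sign pairs. Setting expert~1's report and conditioning on it both leave the peers' law unchanged. A conflicting signal is correct with probability $Q$, and hence
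\begin{equation}
 \Delta(x)=Q\,(\E_{-+}\mu-\E_{--}\mu)+(1-Q)(\E_{+-}\mu-\E_{++}\mu).
 \label{eq:return}
\end{equation}
Finally, let
\[
 \alpha=xQ,\qquad \beta=x(1-Q),\qquad\text{so that}\qquad
 \alpha+\beta=x,\qquad \alpha-\beta=xd.
\]

\section{Recognition and the extreme regimes}\label{sec:recognition}

Once the market has seen an expert's report and the state, the rest of the record matters for her reputation only as evidence of whether she departed. Define
\[
 \pi=\Prb(r_1\ne b_1\mid\text{record}),\qquad
 \phi_+=\E_{-+}\pi,\qquad \phi_-=\E_{+-}\pi .
\]
We call $\phi_+$ and $\phi_-$ the \emph{recognition rates} of correct and incorrect departures.

\begin{lemma}\label{lem:recognition}
Under each regime, for every $N$ and $x\in(0,1]$,
\begin{equation}
 \frac{\Delta(x)}m=
 \left[\frac{xd}{1-\beta}+\frac{(1-x)(\phi_+-\beta)}{(1-\beta)^2}\right]
 +\left[\frac{xd}{1-\alpha}-\frac{(1-x)(\phi_--\alpha)}{(1-\alpha)^2}\right].
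 \label{eq:exact}
\end{equation}
In particular, uniformly in $N$,
\begin{equation}
 \frac{\Delta(x)}m=\phi_+-\phi_-+xd\,(3-\phi_+-\phi_-)+O(x^2).
 \label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
Suppose an event has probability $P(q)$, affine in the expert's accuracy $q$. Observing it moves her reputation to $pP(h)/P(Q)=p+mP'/P(Q)$. The four values of $(b_1,r_1)$ are such events:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|cc}
 (b_1,r_1)&(-,+)&(+,+)&(+,-)&(-,-)\\ \hline
 2P(q)&xq&1-x(1-q)&x(1-q)&1-xq\\
 2P(Q)&\alpha&1-\beta&\beta&1-\alpha\\
 P'/P(Q)&1/Q&x/(1-\beta)&-1/(1-Q)&-x/(1-\alpha)
\end{array}
\]
Given $(b_1,r_1)$, the record is independent of her ability. So $S=(\mu-p)/m$ is the posterior mean of the last row, and on $\{r_1=+1\}$,
\[
 S=\frac\pi Q+\frac{(1-\pi)x}{1-\beta}=\frac{x+(1-x)\pi/Q}{1-\beta}.
\]
Iterated expectations give $\E[\pi\1\{r_1=+1\}]=\alpha/2$, that is, $\alpha\phi_++(1-\beta)\E_{++}\pi=\alpha$. Eliminating $\E_{++}\pi$, we obtain
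\[
 Q\,\E_{-+}S-(1-Q)\,\E_{++}S
 =\frac{xd}{1-\beta}+\frac{1-x}{1-\beta}\left(\phi_+-\frac{\beta(1-\phi_+)}{1-\beta}\right).
\]
This is the contribution of positive reports to $\Delta/m$ in \eqref{eq:return}, and it equals the first bracket of \eqref{eq:exact}. Negative reports give the second bracket by the same calculation, with $Q$ and $1-Q$ exchanged and the sign of $S$ reversed.

Since $0\le\phi_\pm\le1$, the two brackets equal $xd-\beta+(1-xd)\phi_+$ and $xd+\alpha-(1+xd)\phi_-$ up to errors $O(x^2)$ whose constants depend only on $Q$. Adding them gives \eqref{eq:key}.
\end{proof}

Under attribution every departure is recognised, so $\phi_+=\phi_-=1$. Under secrecy the market has only the report to go on, so $\phi_+=\alpha/(1+xd)$ and $\phi_-=\beta/(1-xd)$. Equation \eqref{eq:key} gives
\begin{equation}
 \Delta'_{\Ind}(0)=md,\qquad \Delta'_{\Hid}(0)=4md.
 \label{eq:extremes}
\end{equation}

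\section{Composition in a finite panel}\label{sec:composition}

Let $R$ be the number of positive reports, and let $V$ and $U$ count the departures among positive and negative reports respectively. Each report is positive with probability $t=(1+xd)/2$. Given $r$, the experts' departures are independent, so $V$ and $U$ are conditionally independent with
\begin{equation}
 V\sim\Bin\!\left(R,\frac{\alpha}{1+xd}\right),\qquad
 U\sim\Bin\!\left(N-R,\frac{\beta}{1-xd}\right).
 \label{eq:VU}
\end{equation}
Publishing $K$ amounts to publishing $V-U=R-K$. This leaves the positive reporters exchangeable, and therefore
\begin{equation}
 \pi=\frac{\E[V\mid r,K]}{R}\qquad\text{on }\{r_1=+1\}.
 \label{eq:share}
\end{equation}

\begin{lemma}\label{lem:rates}
Fix $N$ and let $w(t)=[1-(1-t)^N]/(Nt)$. Under composition disclosure, as $x\downarrow0$,
\begin{align*}
 \phi_+&=x+(1-\alpha-N\beta)\,w(t)+O(x^2),\\
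 \phi_-&=x+(1-\beta-N\alpha)\,w(1-t)+O(x^2).
\end{align*}
\end{lemma}

\begin{proof}
A record with $R\ge K$ can be explained by $(V,U)=(R-K,0)$, which by \eqref{eq:VU} has probability of exact order $x^{R-K}$ given $r$. Every other explanation needs at least two more departures. Thus $\E[V\mid r,K]=R-K+O(x^2)$ on each of these finitely many records. Under $\Prb_{-+}$ we have $V\ge1$, so a record with $R<K$ requires $U\ge2$ and has probability $O(x^2)$. Since $\pi$ and $(R-K)/R$ are bounded, \eqref{eq:share} gives
\[
 \phi_+=\E_{-+}\!\left[\frac{V-U}R\right]+O(x^2).
\]
Counting expert~1, the other positive reporters, and the negative reporters in turn,
\begin{align*}
 \E_{-+}[V-U\mid r]&=1+(R-1)\alpha-(N-R)\beta+O(x^2)\\
 &=xR+(1-\alpha-N\beta)+O(x^2).
\end{align*}
Under $\Prb_{-+}$ we also have $R-1\sim\Bin(N-1,t)$, so
\[
 \E_{-+}\frac1R=\int_0^1\E_{-+}u^{R-1}\,\mathrm du
 =\int_0^1(1-t+tu)^{N-1}\,\mathrm du=w(t).
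\]
This proves the first formula. Exchanging the roles of positive and negative reports exchanges $\alpha$ with $\beta$ and $t$ with $1-t$, and proves the second.
\end{proof}

\begin{theorem}[{\citealp[Theorem~4.1]{ls2026}}]\label{thm:main}
For every $N\ge1$, with regular posteriors,
\[
 \Delta'_{\Comp,N}(0)=g_N\,\Delta'_{\Hid}(0),\qquad
 g_N=\frac54-\frac5{2N}+\frac{N+5}{N2^{N+1}}.
\]
The sequence $g_N$ increases strictly from $g_1=1/4$ to the limit $5/4$. It is below $1$ for $N\le9$ and above $1$ for $N\ge10$. In particular,
\[
 \Delta'_{\Ind}(0):\Delta'_{\Hid}(0):\lim_{N\to\infty}\Delta'_{\Comp,N}(0)=1:4:5.
\]
\end{theorem}

\begin{proof}
Write $w_0=w(1/2)$ and $w_0'=w'(1/2)$. By Lemma~\ref{lem:rates},
\[
 \phi_+-\phi_-=xd\,[(N-1)w_0+w_0']+O(x^2),\qquad
 \phi_++\phi_-=2w_0+O(x).
\]
The definition of $w$ gives $Nw_0=2-2^{1-N}$, and $(tw(t))'=(1-t)^{N-1}$ gives $w_0'=2^{2-N}-2w_0$. Hence \eqref{eq:key} yields
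\begin{equation}
 \frac{\Delta'_{\Comp,N}(0)}{md}=3+(N-3)w_0+w_0'=5-5w_0+2^{1-N}=4g_N.
 \label{eq:five}
\end{equation}
Together with \eqref{eq:extremes}, this proves the formula. The value of $g_1$, the limit, and the ratio follow.

For monotonicity, let $R_0-1\sim\Bin(N-1,1/2)$. Then $w_0=\E[1/R_0]$ and $2^{1-N}=\Prb(R_0=1)$, so \eqref{eq:five} says that $4g_N=\E\gamma(R_0)$ with $\gamma(k)=5-5/k+\1\{k=1\}$. The values $1,\frac52,\frac{10}3,\ldots$ of $\gamma$ increase strictly, and raising $N$ by one adds an independent fair coin to $R_0$. Thus $g_{N+1}>g_N$. Finally, $4N(g_N-1)=N-10+(N+5)2^{1-N}$ is negative at $N=9$ and positive at $N=10$.
\end{proof}

Equation \eqref{eq:key} presents the three coefficients as $3-2$, $3+1$, and $3+2$. Attribution recognises all departures, right or wrong, and loses two units through $\phi_++\phi_-$. Secrecy gains one unit through $\phi_+-\phi_-$, because a correct report is slightly more likely to be a departure than an incorrect one. In a large panel the count gains two, through the terms $-N\beta w$ and $-N\alpha w$ of Lemma~\ref{lem:rates}. These terms reflect cancellation: a peer who departs in the opposite direction removes an expert's trace from the count, and this happens more often to an expert who is wrong.

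\section{Equilibrium and state information}\label{sec:consequences}

The economic use of the multiplier is to produce an informative equilibrium where the extreme regimes have none. The deduction is that of \citet[Theorem~5.2]{ls2026}. We include it to show that Lemma~\ref{lem:recognition} also supplies the global formulas it needs.

\begin{corollary}
Let costs be uniform on $[0,1/f]$, put $\kappa=4md\rho f$, and suppose $4/5<\kappa<1-d^2$. Under $\Hid$ and $\Ind$ the only symmetric equilibrium is $x=0$. Under $\Comp$ there is an equilibrium in $(0,1)$ whenever $\kappa g_N>1$, and in particular whenever $N\ge10\kappa/(5\kappa-4)$.
\end{corollary}

\begin{proof}
Substituting the recognition rates of the extreme regimes in \eqref{eq:exact} gives
\[
 \rho f\Delta_{\Hid}(x)=\frac{\kappa x}{1-x^2d^2},\qquad
 \rho f\Delta_{\Ind}(x)=\frac{\kappa x}{(2-x)^2-x^2d^2}.
\]
For $x>0$ both are at most $\kappa x/(1-d^2)<x$. At $x=1$ the recognition rates drop out of \eqref{eq:exact}, so $\rho f\Delta_{\Comp,N}(1)<1$ as well. If $\kappa g_N>1$, then $\rho f\Delta_{\Comp,N}(x)>x$ for small $x>0$, and the intermediate value theorem applies. The stated bound on $N$ suffices because $g_N>5/4-5/(2N)$.
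\end{proof}

\begin{remark}
Conditioning on reports also recovers the Blackwell equivalence of $\Comp$ and $\Ind$ at fixed $x$, for an observer who has not seen the state \citep[Theorem~6.1]{ls2026}. For $x>0$, the odds of a departure are $\alpha/(1-\beta)$ for a positive reporter and $\beta/(1-\alpha)$ for a negative one. Given $(r,K)$ the difference $V-U$ is fixed, so a compatible vector $b$ has probability proportional to
\[
 \left(\frac{\alpha\beta}{(1-\alpha)(1-\beta)}\right)^{U}.
\]
Changing the state exchanges $\alpha$ and $\beta$ and leaves this law unchanged. The observer can therefore simulate $b$ from $(r,K)$. At $x=0$ she takes $b=r$.
\end{remark}

\section{Large panels with few departures}\label{sec:sparse}

The error in \eqref{eq:key} is uniform in $N$, so the same formula applies when $x=c/N$. For $c>0$, let $\bar V$ and $\bar U$ be independent Poisson variables with means $\lambda_+=Qc/2$ and $\lambda_-=(1-Q)c/2$. Put $Z=\bar V-\bar U$ and $\varpi_z=\Prb(Z=z)$, and define
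\[
 A=\sum_{z\in\mathbb Z}\frac{\varpi_z^2}{\varpi_{z+1}},\qquad
 B=\sum_{z\in\mathbb Z}\frac{\varpi_z^2}{\varpi_{z-1}},\qquad
 W=\sum_{z\in\mathbb Z}\frac{\varpi_{z-1}\varpi_{z+1}}{\varpi_z}.
\]

\begin{theorem}\label{thm:sparse}
Uniformly for $c$ in compact subsets of $(0,\infty)$,
\[
 N\Delta_{\Comp,N}(c/N)\longrightarrow mc\,[3d+QA-(1-Q)B].
\]
The limit $\Gamma(c)$ of $\Delta_{\Comp,N}(c/N)/\Delta_{\Hid}(c/N)$ satisfies
\begin{equation}
 \Gamma(c)=\frac{5-W}4,\qquad 1<\Gamma(c)<\frac54 .
 \label{eq:Gamma}
\end{equation}
It tends to $1$ as $c\to\infty$, and it extends analytically to $c=0$ with $\Gamma(c)=5/4-c/16+O(c^2)$.
\end{theorem}

This contains Theorem~7.1 of \citet{ls2026}; the formula and strict bounds in \eqref{eq:Gamma} are additions. Their proof controls ratios of adjacent binomial-difference probabilities on a window that grows with $N$. In Appendix~\ref{app:sparse} those estimates are replaced by Jensen's inequality, which is available because \eqref{eq:share} is a conditional expectation.

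\section{Conclusion}

A disclosure rule rewards candour according to how well it lets the market recognise correct and incorrect departures. Stating the return in those terms separates a one-expert Bayesian calculation from a counting problem, and near pooling the counting problem is solved by sharing the visible surplus of reports equally. The exact multiplier and the ratio $1:4:5$ follow. We have not revisited the other results of \citet{ls2026}, such as those on minimal disclosure, trembles, and unverified states.

\appendix

\section{Proof of the sparse limit}\label{app:sparse}

The size-biasing identities and the factorisation of $\varpi_z$ used below also appear in \citet[Appendix~C]{ls2026}. The Poisson relation $k\,\Prb(\bar V=k)=\lambda_+\Prb(\bar V=k-1)$ and its analogue for $\bar U$ give
\begin{equation}
 \hat V:=\E[\bar V\mid Z]=\lambda_+\frac{\varpi_{Z-1}}{\varpi_Z},\qquad
 \hat U:=\E[\bar U\mid Z]=\lambda_-\frac{\varpi_{Z+1}}{\varpi_Z}.
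 \label{eq:sizebias}
\end{equation}
Thus $\E\hat V^2=\lambda_+^2A$, $\E\hat U^2=\lambda_-^2B$, and $\E\hat V\hat U=\lambda_+\lambda_-W$. In particular, all three sums are finite.

\subsection{Convergence}

Let $x=x_N$ with $Nx_N\to c>0$. Given $R=k_N$, where $k_N/N\to1/2$, the binomials in \eqref{eq:VU} converge in law to $(\bar V,\bar U)$ and have bounded second moments. Since $\varpi_z>0$, it follows that for each integer $z$,
\[
 \E[V\mid R=k_N,\ V-U=z]\longrightarrow\lambda_+\varpi_{z-1}/\varpi_z .
\]
Under $\Prb_{-+}$, the ratio $R/N$ tends to $1/2$ in probability, and $V-U$ tends in law to $1+Z$. By \eqref{eq:share}, $N\pi$ therefore tends in law to $2\lambda_+\varpi_Z/\varpi_{Z+1}$, whose mean is $QcA$.

The means converge because the second moments are bounded. Indeed, the event $(b_1,r_1)=(-1,+1)$ has probability $\alpha/2$, and its probability given the record is $\pi\1\{r_1=+1\}$. Hence, by \eqref{eq:share} and Jensen's inequality,
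\[
 \E_{-+}(N\pi)^2=\frac2{N\alpha}\,\E\bigl[(N\pi)^3;\,r_1=+1\bigr]
 \le\frac2{N\alpha}\,\E\bigl[(N/R)^3V^3;\,R\ge1\bigr].
\]
Here $N\alpha\to Qc>0$. Given $r$, the variable $V$ is binomial with mean at most $N\alpha$, so $\E[V^3\mid r]$ is uniformly bounded. Also $\E[(N/R)^3;R\ge1]\le4^3+N^3\Prb(R<N/4)$, and this binomial tail is exponentially small.

Thus $N\phi_+\to QcA$, and symmetrically $N\phi_-\to(1-Q)cB$. Equation \eqref{eq:key} gives
\[
 N\Delta_{\Comp,N}(x_N)\longrightarrow mc\,[3d+QA-(1-Q)B].
\]
This holds for every $c>0$ and every sequence with $Nx_N\to c$, which implies uniform convergence on compact sets. Since $N\Delta_{\Hid}(c/N)\to4mdc$, we have $\Gamma=[3d+QA-(1-Q)B]/(4d)$.

\subsection{The limiting multiplier}

Because $\bar V-\bar U=Z$, the prediction errors $\bar V-\hat V$ and $\bar U-\hat U$ coincide. Their common variance $\sigma^2$ satisfies $0<\sigma^2\le\lambda_-$, since $\bar U$ has variance $\lambda_-$ and is not determined by $Z$. The error is orthogonal to functions of $Z$, so
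\[
 \lambda_+^2A=\lambda_+^2+\lambda_+-\sigma^2,\qquad
 \lambda_-^2B=\lambda_-^2+\lambda_--\sigma^2,\qquad
 \lambda_+\lambda_-W=\lambda_+\lambda_--\sigma^2 .
\]
It follows that $\lambda_+A-\lambda_-B=(\lambda_+-\lambda_-)(2-W)$, or $QA-(1-Q)B=d(2-W)$. Therefore
\[
 \Gamma=\frac{5-W}4=1+\frac{\sigma^2}{4\lambda_+\lambda_-}.
\]
As $W>0$, this proves \eqref{eq:Gamma}. It also gives $\Gamma\le1+1/(2Qc)$, and hence the limit as $c\to\infty$.

For the behaviour at zero, write, for $k\ge0$,
\[
 \varpi_{\pm k}=e^{-c/2}\frac{\lambda_\pm^k}{k!}\,u_k,\qquad
 u_k=\sum_{j\ge0}\frac{k!\,(\lambda_+\lambda_-)^j}{j!\,(k+j)!}.
\]
Then
\[
 e^{c/2}W=\lambda_+\lambda_-\frac{u_1^2}{u_0}
 +\sum_{k\ge1}\frac{k\,(\lambda_+^k+\lambda_-^k)}{(k+1)!}\,\frac{u_{k-1}u_{k+1}}{u_k}.
\]
For complex $c$ with $|c|<1$, we have $|u_k-1|\le e^{1/16}-1<1/2$ for all $k$. The series thus converges uniformly on that disc and defines an analytic function. Only the term $k=1$ contributes below order $c^2$, and it gives $W=(\lambda_++\lambda_-)/2+O(c^2)=c/4+O(c^2)$. Hence $\Gamma(c)=5/4-c/16+O(c^2)$, which completes the proof of Theorem~\ref{thm:sparse}.\qed

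{\small\raggedright
}

\end{document}
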